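# Parametric and minimax contraction of mixing measures in misspecified Bayesian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the posterior of a mixing measure when the data do not come from the fitted mixture model. The prior is a Dirichlet process or a mixture of finite mixtures on a compact set, and the target is the Kullback–Leibler projection $G_*$. The known rate for Gaussian kernels is logarithmic. We show that on the line it is $n^{-1/2}$ in $W_1$, for every misspecified data distribution with finite variance and for every one-parameter exponential family kernel with infinite support. For multivariate Gaussian kernels the same rate holds on an open dense set of data distributions. We then show that, on the line, misspecification does not worsen the worst case. Uniformly over data distributions with a bounded exponential moment, the Gaussian posterior attains the well-specified minimax rate $\log\log n/\log n$. Uniformly over all data distributions, the Laplace posterior attains $(\log n/n)^{1/5}$, and this rate is exact already for normal data. The uniform results rest on inverse bounds that require no lower bound on the true density, nor even its existence.

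## 1 Introduction

A mixture model is seldom fitted to data that it generated. If the data follow a law $P_0$ outside the model, the posterior can at best learn the pseudo-true mixing measure $G_*$, whose mixture is closest to $P_0$ in Kullback–Leibler divergence. Three questions arise for anyone who wants to interpret the fitted atoms and weights. (I) How fast is $G_*$ learned at a given $P_0$? (II) Can an unfavorable $P_0$ make $G_*$ harder to learn than the mixing measure of a correct model? (III) Which kernel should be chosen by a modeler who expects to be wrong?

Kleijn and van der Vaart [11] proved contraction of the mixture density in a Hellinger distance weighted by $P_0$. Guha, Ho and Nguyen [8], building on Nguyen [13], turned this into Wasserstein bounds under a pointwise lower bound on the true kernel. Their $W_2$ rate is $(\log\log n/\log n)^{1/2}$ for Gaussian kernels. For Laplace kernels on the line it is at best a power of $n^{-1}$ with exponent below $1/54$. They also obtain $(\log n/n)^{1/4}$ when $G_*$ is assumed finite and the prior is truncated at a known bound. On this evidence they recommend the Laplace kernel.

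The sharper results known to us concern correct models. For finite truths, Ascolani [1] obtains $n^{-1/2+\delta}$ under the Dirichlet process, and Zhang and Volgushev [23] prove adaptivity of the nonparametric maximum likelihood estimator (NPMLE). For Laplace noise, Rousseau and Scricciolo [19] reach $n^{-1/5}$ up to logarithms with a smoothed prior, improving on [7]. An unknown common scale is treated in [2].

Our starting point is that the excess risk of a mixing measure has two nonnegative parts. One is the weighted Hellinger distance used in [8, 11]. The other is linear in the mixing measure, and penalizes mass placed where Lindsay's gradient function [12] is below its maximum. The results below come from using both parts.

### 1.1 A fixed data distribution

For an exponential family on the line, misspecification forces $G_*$ to have finite support. Theorem 3.1 shows that the posterior then contracts at rate $n^{-1/2}$, with no logarithmic factor, no nondegeneracy assumption and no bound on the number of atoms. Theorem 3.2 extends this to generic truths for multivariate Gaussian kernels.

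Discreteness through analyticity is familiar from rate–distortion theory [17], and Polyanskiy and Sellke [15] prove generic nondegeneracy of the sample NPMLE. Our comparison of prior mass with evidence follows the strategy used for correct models in [1, 18].

### 1.2 The worst case

Propositions 4.1 and 4.2 bound the *unweighted* Hellinger distance by the excess risk, with no loss in the exponent. They apply even to discrete $P_0$, where the weighted distance sees only a few points. They are thus quantitative forms of the uniqueness theorem for the NPMLE [12]. The Laplace proof uses the log-convexity principle for reverse projections [5]. The exponential family proof combines total positivity with the Harish-Chandra–Itzykson–Zuber formula.

### 1.3 Further remarks

On the line, the $W_1$ rates are as follows.

| Kernel | Fixed misspecified truth | Worst case |
|---|---|---|
| Gaussian | $n^{-1/2}$ | $\log\log n/\log n$ (minimax) |
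| Laplace | exactly $(\log n/n)^{1/5}$ if $G_*$ has an absolutely continuous part | $(\log n/n)^{1/5}$ (minimax up to the logarithm) |

The recommendation of [8] is therefore right in the worst case, but can be reversed at a fixed truth. We do not obtain a complete multivariate theory, and we do not claim that $G_*$ is close to any generating mixing measure.

Section 2 gives the setting. Sections 3 and 4 state the results, and Section 5 proves them.

**Notation.** We write $h^2(p,p')=\frac12\int(\sqrt p-\sqrt{p'})^2d\mu$, and $W_r$ for the Wasserstein distance. Since $W_2^2\le\operatorname{Diam}(\Theta)W_1$, our bounds also give $W_2$ rates. For a signed measure $\nu$ on $\mathbb R$, put $M_\nu(x)=\int e^{\theta x}d\nu(\theta)$. Positive constants $c,C$ may change from line to line. They may depend on $P_0$ only in the results of Section 3 and in Theorem 4.2(b).

## 2 Preliminaries

**Mixture model.** The set $\Theta\subset\mathbb R^d$ is compact and convex with nonempty interior, and $\Theta=[a,b]$ if $d=1$. The fitted densities are $p_G=\int f(\cdot|\theta)\,dG(\theta)$ with respect to $\mu$, for one of two kernels.

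- **(E)** $f(x|\theta)=e^{\theta\cdot x}/Z(\theta)$, where $\mu$ is a probability measure with infinite support and $Z(\theta)=\int e^{\theta\cdot x}d\mu$ is finite near $\Theta$. This includes Poisson and gamma mixtures, and Gaussian location mixtures ($\mu=N(0,I)$).
- **(L)** $d=1$, $f(x|\theta)=\frac12e^{-|x-\theta|}$, and $\mu$ is Lebesgue measure.

The data $X_1,\dots,X_n$ are i.i.d. from $P_0$, which need not be dominated by $\mu$. The posterior is $\Pi_n$.

**Priors.** Throughout we assume:

- **(P.1)** $H$ has a Lebesgue density on $\Theta$ that is bounded above and away from zero.
- **(P.2)** $\Pi$ is either the Dirichlet process $\mathrm{DP}(\gamma H)$ or a mixture of finite mixtures (MFM). The MFM has $K\sim\pi_K$ atoms drawn from $H$ and Dirichlet$(\gamma/K,\dots,\gamma/K)$ weights, with $\pi_K(k)\ge e^{-Ck\log(k+1)}$.

**Projection.** A probability measure $G_*$ on $\Theta$, with $p_*=p_{G_*}$, is a *projection* of $P_0$ if
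$$u(\theta):=1-\int f(x|\theta)\,dq(x)\ge0\quad(\theta\in\Theta),\qquad\text{where } dq=dP_0/p_*. \tag{1}$$
This is the first-order condition for maximizing $P_0\log(p_G/p_{G^\circ})$ over $G$, for a fixed $G^\circ$. It characterizes the Kullback–Leibler minimizer whenever the minimum is finite.

If $d=1$, take $G^\circ=(\delta_a+\delta_b)/2$. The integrand is then bounded above and the criterion is upper semicontinuous, so a projection exists for every $P_0$. Also $u$ is continuous, by dominated convergence. If $d\ge2$, a finite mean suffices for existence. Two projections have densities $p,p'$ that agree $P_0$-a.e., because $P_0(p/p'+p'/p)\le2$. Uniqueness of $G_*$ follows from the inverse bounds in each case we treat.

**Excess risk.** Put $\tau(G)=1-P_0\sqrt{p_G/p_*}$. We have $\int u\,dG_*=0$, and expanding the square gives
$$2\tau(G)=\int u\,dG+\int(\sqrt{p_G}-\sqrt{p_*})^2dq. \tag{2}$$

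**Sign changes.** We use Descartes' rule [10]: if $\nu\ne0$ is compactly supported and has at most $j$ sign changes, then $M_\nu$ has at most $j$ real zeros, counted with multiplicity.

## 3 Parametric contraction under misspecification

Say that *root-$n$ contraction holds* if the following are true:

- $G_*$ is unique and has finitely many atoms, say $k$;
- $\Pi_n(W_1(G,G_*)>M_nn^{-1/2})\to0$ in probability for every $M_n\to\infty$;
- under the MFM, $\Pi_n(K=k)\to1$ in probability.

**Theorem 3.1.** *Let $d=1$ and let the kernel be of type (E). If $P_0$ has finite variance and is not of the form $p_G\,d\mu$ with $G$ a probability measure on $\Theta$, then root-$n$ contraction holds.*

Let $\mathcal D$ be the space of laws with all exponential moments finite, with the topology of the distances $\int e^{A|x|}d|P-P'|$, $A\in\mathbb N$.

**Theorem 3.2.** *Let $d\ge2$, let the kernel be $N(\theta,I)$, and let $\Theta=\{|\theta|\le R\}$. Root-$n$ contraction holds for all $P_0$ in an open dense subset of $\mathcal D$.*

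Both theorems follow from a criterion with three conditions.

- **(R.1)** $G_*=\sum_{j=1}^kw_j^*\delta_{\theta_j}$, $u$ is continuous, and $\int|\log u|\,dH<\infty$.
- **(R.2)** For each smooth $\psi$ there is $C_\psi$ with $|\int\psi\,d(G-G_*)|\le C_\psi\sqrt{\tau(G)}$ for all $G$.
- **(R.3)** Let $g_j=-\int(x-\nabla\log Z(\theta_j))f(x|\theta_j)\,dq$, the gradient of $u$ at $\theta_j$. For each $j$, either $g_j=0$, or both $|t-\theta_j|^2$ and $g_j\cdot(t-\theta_j)$ are at most $Cu(t)$ for $t\in\Theta$ near $\theta_j$.

**Proposition 3.1.** *For a kernel of type (E) and $P_0|X|^2<\infty$, conditions (R.1)–(R.3) imply root-$n$ contraction.*

**Remarks.** (i) Among truths on the line with finite variance, logarithmic rates can occur only when the model is correct.

(ii) If $k\ge2$, no estimator beats $n^{-1/2}$ locally. Indeed, let $G'$ be obtained by perturbing the weights of $G_*$ by $\epsilon$. The law $p_{G'}dq$ has projection $G'$ and $\chi^2$-divergence $O(\epsilon^2)$ from $P_0$, so Le Cam's two-point bound applies.

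(iii) Cai, Campbell and Broderick [3] show that $K$ diverges when $P_0$ is in the Kullback–Leibler support of the prior but is not a finite mixture. Theorem 3.1 shows that $K$ converges when $P_0$ is outside that support.

(iv) For $d\ge2$ some restriction on $P_0$ is needed. Section 5.4 gives misspecified truths whose projection is uniform on a sphere.

## 4 Uniform contraction under misspecification

In this section $d=1$.

### 4.1 Gaussian and other exponential family mixtures

Assume that $Z$ is finite on $\mathbb R$, as it is for Gaussian and Poisson kernels.

**Proposition 4.1.** *For each $\eta\in(0,1)$ there are $A,C$, depending only on $\mu,\Theta,\eta$, such that for all $P_0$ with $P_0e^{A|X|}<\infty$ and all $G$,*
$$h^2(p_G,p_*)\le C\,\big(P_0e^{A|X|}\big)\,\tau(G)^{1-\eta}.$$

**Theorem 4.1.** *For each $\eta\in(0,\frac12)$ there is $A$ such that, for every $B$,*
$$\sup_{P_0:\,P_0e^{A|X|}\le B}E\,\Pi_n\big(h(p_G,p_*)>n^{-1/2+\eta}\big)\to0 .$$
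*For the Gaussian kernel, the same holds for the event $\{W_1(G,G_*)>C\log\log n/\log n\}$.*

Wu and Yang [22] show that every estimator has worst-case $W_1$ risk at least $c\log\log n/\log n$ over correctly specified Gaussian mixtures on a bounded interval. The class above contains these once $B$ is large, so the last rate is minimax. Proposition 4.1 fails in the plane, where the Gaussian NPMLE of three points can be nonunique [20].

### 4.2 Laplace location mixtures

**Proposition 4.2.** *For the kernel (L), every $P_0$ and every $G$,*
$$h^2(p_G,p_*)\le\tau(G),\qquad W_1^4(G,G_*)\le C\tau(G).$$

**Theorem 4.2.** *Consider the kernel (L), and let $\rho_n=(\log n/n)^{1/5}$.*

*(a) There is $C$ with $\sup_{P_0}E\,\Pi_n(W_1(G,G_*)>C\rho_n)\to0$, where the supremum is over all laws on $\mathbb R$.*

*(b) Suppose that $G_*$ has a nonzero absolutely continuous part. Under the MFM, suppose also that $\Pi(K>m)\le Ce^{-cm\log m}$, as for a shifted Poisson prior. Then $\Pi_n(W_1(G,G_*)\le c\rho_n)\to0$ in probability for some $c>0$.*

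*(c) Every estimator of $G_*$ has worst-case $W_1$ risk at least $cn^{-1/5}$, already within the model.*

**Remark.** The authors of [8] suggest fitting a Laplace kernel to normal data in order to gain speed. Take $P_0=N(0,1)$ and $\Theta=[-1,1]$. Section 5.7 shows that the Laplace projection has an absolutely continuous part, so the rate is exactly $\rho_n$. A Gaussian kernel of any wrong variance gives $n^{-1/2}$, by Theorem 3.1.

## 5 Proofs

### 5.1 General tools

Let $L_n(G)=\prod_ip_G(X_i)/p_*(X_i)$. By (1),
$$E\int_BL_n\,d\Pi\le\Pi(B)\quad\text{for every Borel set }B. \tag{3}$$
Part (a) of the next lemma is Walker's argument [21].

**Lemma 5.1.** *(a) If $B$ lies in a weakly closed convex set on which $\tau\ge t$, then $E(\int_BL_nd\Pi)^{1/2}\le\Pi(B)^{1/2}e^{-nt}$.*

*(b) Suppose that $h(p_G,p_*)\ge r$ implies $\tau(G)\ge t$, that $e^{nt/2}$ closed Hellinger balls of radius $r$ cover the model, and that $\int L_nd\Pi\ge e^{-nt/2}$ with probability at least $1-\delta$. Then $E\,\Pi_n(h(p_G,p_*)>3r)\le\delta+e^{-nt/4}$.*

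*Proof.* (a) The ratio $\int_BL_id\Pi/\int_BL_{i-1}d\Pi$ equals $p_{\bar G}(X_i)/p_*(X_i)$. Here $\bar G$ is a barycenter of $B$ that depends only on the earlier data. It lies in the convex set, so the square root of the ratio has conditional mean at most $1-t$.

(b) The balls are convex, and $h\ge r$ on each ball that meets $\{h>3r\}$. Sum (a) over these balls and use $\Pi_n(\cdot)\le\Pi_n(\cdot)^{1/2}$. ∎

**Lemma 5.2.** *Let $\delta<1/2$ and $N\le1/\delta$. The measures with at most $N$ atoms are covered by $\delta^{-CN}$ balls of $W_1$-radius $\delta$. For each such measure $G'$, $\Pi(W_1(G,G')\le\delta)\ge\delta^{CN}$.*

*Proof.* The covering follows by rounding atoms and weights. For the prior mass, write both measures in stick-breaking form, and condition on $K=N$ under the MFM, at a cost $\delta^{CN}$. It suffices that the first $N$ locations and stick fractions of $G$ be within $c\delta/N$ of those of $G'$. These variables are independent. Each nondegenerate fraction is a Beta variable with density at least $cN^{-1}[v(1-v)]^\gamma$. Hence each requirement has probability at least $\delta^C$. ∎

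For both kernels $h^2(p_G,p_{G'})\le CW_1(G,G')$, so the covering transfers to the Hellinger distance.

### 5.2 Proof of Proposition 3.1

Uniqueness follows from (R.2), since any other projection has $\tau=0$. Put $\epsilon=n^{-1/2}$. Let $\kappa=\gamma$ for the DP and $\kappa=0$ for the MFM.

**Step 1: a discrepancy.** Choose disjoint sets $V_j$, each the intersection of $\Theta$ with a small closed ball about $\theta_j$ on which (R.3) holds. Choose smooth $\chi_j$ with values in $[0,1]$, equal to $1$ on $V_j$ and to $0$ on the other $V_l$. Let $\Psi$ consist of $\psi_0=\prod_j|\theta-\theta_j|^2$, the $\chi_j$, and the coordinates of $\chi_j(\theta)(\theta-\theta_j)$. Define
$$\Delta(G)=\max\Big\{\Big(\int u\,dG\Big)^{1/2},\ \max_{\psi\in\Psi}\Big|\int\psi\,d(G-G_*)\Big|\Big\}.$$
By (2) and (R.2), $\tau\ge c\Delta^2$. Each set $\{\Delta\ge s\}$ is a union of a fixed number of closed half-spaces. Put
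$$A_j(s)=\{t\in V_j:|t-\theta_j|\le s,\ g_j\cdot(t-\theta_j)\le s^2\},$$
$$v(s)=s^{k-1}\prod_j\operatorname{vol}A_j(s),\qquad b(s)=v(s)s^{2\kappa}.$$
For $M\ge1$, the contraction by $M^{-2}$ about $\theta_j$ maps $A_j(Ms)$ into $A_j(s)$. Hence $v(Ms)\le M^Cv(s)$ and $b(Ms)\le M^Cb(s)$. In particular $b(s)\ge cs^{C}$ for $s\le1$.

**Step 2: each $V_j$ carries a heavy atom.** Fix an integer $L$ with $s^{L/4}=o(b(s))$ as $s\to0$, and let $\eta=\min_jw_j^*/(4L)$. Let $\mathcal N_s$ be the event that $\Delta\le s$ and some $V_j$ contains no atom of mass at least $\eta$.

If $\Delta\le s$ and $s$ is small, the constraints from $\psi_0$ and $\chi_j$ give mass at least $w_j^*/2$ to the ball $B_j$ of radius $s^{1/4}$ about $\theta_j$. On $\mathcal N_s$ there is therefore a $j$ for which $L$ independent draws from $G$ are distinct and lie in $B_j$ with probability at least $(w_j^*/4)^L$. Averaged over the prior, this probability is at most $H(B_j)^L\le Cs^{L/4}$. Thus $\Pi(\mathcal N_s)=o(b(s))$.

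**Step 3: prior mass.** Draw $G\sim\Pi$, and then draw $t_1,\dots,t_k$ independently from $G$. Let $\Pi^\circ$ be the joint law conditional on $t_j\in V_j$ for all $j$. For every event $E$ we have $\Pi(E)\ge c\Pi^\circ(E)$. If $E\subset\{\Delta\le s\}$, then also
$$\Pi(E)\le\Pi(\mathcal N_s)+\eta^{-k}\,\Pi^\circ\big(E,\ G\{t_j\}\ge\eta\text{ for all }j\big). \tag{4}$$
Under $\Pi^\circ$, conjugacy gives
$$G=(1-\beta)\sum_jw_j\delta_{t_j}+\beta Q,\qquad t_j\sim H(\cdot|V_j).$$

- For the DP, $w\sim\mathrm{Dir}(1,\dots,1)$, $\beta\sim\mathrm{Beta}(\gamma,k)$ and $Q\sim\mathrm{DP}(\gamma H)$. These and the $t_j$ are independent.
- For the MFM, $t$, $w$ and $(\beta,Q)$ are independent given $K$, with $w\sim\mathrm{Dir}(1+\gamma/K,\dots,1+\gamma/K)$. Here $\beta=0$ exactly when $K=k$, which has positive probability.

In both cases the conditional density of $(w,t)$ given $(\beta,Q)$ is bounded above, and is bounded below for $w$ near $w^*$.

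Let $Y=\int u\,dQ$, which is positive a.s. We claim that, as $z\to0$ with $M$ fixed,
$$\Pi^\circ(\beta\le z)\ge cz^\kappa,\qquad\Pi^\circ(\beta Y\le z)\le Cz^\kappa,\qquad\Pi^\circ(\beta Y\le Mz,\ \beta>\sqrt z)=o(z^\kappa). \tag{5}$$
For the MFM this is clear, because $\Pi^\circ(0<\beta Y\le Mz)\to0$. For the DP we use the Cifarelli–Regazzini identity [4]: for bounded $\psi\ge0$,
$$E\Big(1+\int\psi\,dQ\Big)^{-\gamma}=\exp\Big(-\gamma\int\log(1+\psi)\,dH\Big).$$
Taking $\psi=u/c$ and letting $c\downarrow0$ gives $EY^{-\gamma}<\infty$, by (R.1). Since $\Pi^\circ(\beta\le z)\asymp\min(z,1)^\gamma$, the first two bounds follow. The third probability is at most $C(Mz)^\gamma E[Y^{-\gamma};Y\le M\sqrt z]$, which proves (5).

Now fix $(\beta,Q)$, and suppose that $\Delta\le s$ and $(1-\beta)w_j\ge\eta$ for all $j$. Then $\beta Y\le s^2$, and the remaining variables are constrained as follows.

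- The functions $\chi_j$ confine $w$ to a set of volume at most $Cs^{k-1}$.
- Given $w$, the functions $\chi_j(\theta)(\theta-\theta_j)$ confine $t_j$ to a ball of radius $Cs$. If $g_j=0$, its volume is at most $C\operatorname{vol}A_j(s)$.
- If $g_j\ne0$, then $u(t_j)\le s^2/\eta$, and (R.3) gives $t_j\in A_j(Cs)$.

So the conditional probability is at most $Cv(s)\mathbf 1\{\beta Y\le s^2\}$. The same constraints give $|w_j-w_j^*|+|t_j-\theta_j|\le C(s+\beta)$, and hence $W_1(G,G_*)\le C_1(s+\beta)$. With (4) and (5), we obtain for fixed $M\ge1$
$$\Pi(\Delta\le s)\le Cb(s),\qquad\Pi\big(\Delta\le M\epsilon,\ W_1(G,G_*)>2C_1M\epsilon\big)=o(b(\epsilon)). \tag{6}$$
The first bound extends from small $s$ to all $s$ because $b$ is increasing. For the MFM, the same argument gives $\Pi(\Delta\le M\epsilon,\ K\ne k)=o(b(\epsilon))$.

**Step 4: evidence.** Let $B=\{\beta\le\epsilon^2,\ |w-w^*|\le\epsilon,\ t_j\in A_j(\epsilon)\text{ for all }j\}$. Then $\Pi^\circ(B)\ge cb(\epsilon)$. Put $r_j=w_j^*f(\cdot|\theta_j)/p_*$, so that $\sum_jr_j=1$ and $P_0r_j=w_j^*$. Jensen's inequality gives
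$$\log\frac{p_G}{p_*}\ge\log(1-\beta)+\xi,\qquad\xi(x)=\sum_jr_j(x)\log\frac{w_jf(x|t_j)}{w_j^*f(x|\theta_j)}.$$
On $B$ we have $|\xi(x)|\le C\epsilon(1+|x|)$ and
$$P_0\xi=\sum_jw_j^*\Big[\log\frac{w_j}{w_j^*}-g_j\cdot(t_j-\theta_j)\Big]+O(\epsilon^2)\ge-C\epsilon^2.$$
Let $\bar\xi$ be the average of $\xi$ under $\Pi^\circ(\cdot|B)$. Jensen's inequality gives $\int L_nd\Pi\ge cb(\epsilon)\exp\sum_i\bar\xi(X_i)$. The sum has mean at least $-C$ and variance at most $C$. Therefore
$$b(\epsilon)\Big/\int L_n\,d\Pi=O_P(1). \tag{7}$$

**Step 5: conclusion.** Split $\{\Delta>M\epsilon\}$ into dyadic shells, and each shell among the half-spaces of Step 1. Lemma 5.1(a) and (6) give
$$E\Big(\int_{\Delta>M\epsilon}L_nd\Pi\Big)^{1/2}\le Cb(\epsilon)^{1/2}\sum_{l\ge0}(2^{l+1}M)^Ce^{-c4^lM^2}.$$
The sum is free of $n$ and vanishes as $M\to\infty$. By (7), $\Pi_n(\Delta>M\epsilon)$ is thus small in probability for large $M$, uniformly in large $n$. For fixed $M$, (3), (6) and (7) show that $\Pi_n(\Delta\le M\epsilon,\ W_1>2C_1M\epsilon)\to0$ in probability. The same holds for $\{\Delta\le M\epsilon,\ K\ne k\}$ under the MFM. ∎

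### 5.3 Proof of Theorem 3.1

Misspecification means that $q\ne\mu$. Put $U=Zu=Z-M_q\ge0$.

**Condition (R.1).** On $(a,b)$ the function $U$ is analytic, and it is not identically zero by uniqueness of Laplace transforms. As $\theta\uparrow b$, each derivative $M_q^{(r)}(\theta)$ tends to $\int x^re^{bx}dq\in(-\infty,\infty]$. If all these limits were equal to $Z^{(r)}(b)$, then $e^{bx}dq$ and $e^{bx}d\mu$ would have the same moments. The latter has a moment generating function near $0$, so this would force $q=\mu$.

Hence some first derivative $U^{(r)}(b-)$ is nonzero, possibly infinite. Taylor's theorem gives $U(\theta)\ge c|\theta-b|^r$ near $b$. The same argument applies at $a$. So $u$ has finitely many zeros, and $\omega^2\le Cu$ on $\Theta$ for a monic polynomial $\omega$ whose roots are zeros of $u$. This proves (R.1). Choose such an $\omega$ of least degree $m$.

**$P_0$ has at least $m$ support points.** Suppose that its support is $\{x_1,\dots,x_r\}$. Then $U$ is analytic on an open interval containing $\Theta$, and there
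$$\prod_l(\partial_\theta-x_l)^2U=\int\prod_l(x-x_l)^2e^{\theta x}d\mu>0.$$
By Rolle's theorem, $U$ has at most $2r$ zeros on this interval, counted with multiplicity. If it has exactly $2r$, it is positive to the right of the last one.

Zeros inside $\Theta$ have even order. So $U$ has $2m-e$ zeros in $\Theta$, where $e\le2$ counts the endpoints of odd order. If $m>r$, then $e=2$ and there are exactly $2r$ zeros. But $U$ is then negative just to the right of $b$, a contradiction.

**Condition (R.2).** Choose disjoint compact intervals $J_1,\dots,J_m$, possibly points, with $q(J_l)>0$. Put $F_l(\theta)=\int_{J_l}e^{\theta x}dq$. By Descartes' rule, a nontrivial combination of the $F_l$ has at most $m-1$ zeros. We can therefore interpolate $Z\psi$ by such a combination at the roots of $\omega$, with multiplicity. This gives
$$\Big|\psi-\sum_lc_lF_l/Z\Big|\le C|\omega|\le C\sqrt u.$$
Since $u$ vanishes on the support of $G_*$,
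$$\Big|\int\psi\,d(G-G_*)\Big|\le C\int|p_G-p_*|\,dq+C\int\sqrt u\,dG.$$
By Cauchy–Schwarz and (2), this is at most $C\sqrt{\tau(G)}$.

**Condition (R.3).** Since $f(\cdot|\theta_j)dq\le dP_0/w_j^*$, the derivative $u'(\theta_j)=g_j$ is finite, and is one-sided at an endpoint. If $g_j\ne0$, then $\theta_j$ is an endpoint and $u(t)\ge|g_j||t-\theta_j|/2$ nearby. Proposition 3.1 now applies. ∎

### 5.4 Proof of Theorem 3.2

For $P_0\in\mathcal D$, the formula for $u$ defines a smooth function on $\mathbb R^d$. Call a zero $z\in\Theta$ *nondegenerate* in either of two cases:

- $z$ is interior and $\nabla^2u(z)$ is positive definite;
- $|z|=R$, $\nabla u(z)\ne0$, and the restriction of $u$ to the sphere has positive definite Hessian at $z$.

Call $P_0$ *regular* if, for some projection, $u$ has finitely many zeros $z_l$ in $\Theta$, all are nondegenerate, and the functions $f(\cdot|z_l)$ are linearly independent in $L^1(q)$.

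**Regular laws satisfy (R.1)–(R.3).** At a boundary zero, $\nabla u(z)$ is a negative multiple of $z$. For nearby $t\in\Theta$,
$$u(t)\ge c\big(|t-z|^2+R^2-|t|^2\big)=2c\,z\cdot(z-t).$$
This gives (R.3). Also $u\ge c\operatorname{dist}(\cdot,\{z_l\})^2$ on $\Theta$, which gives (R.1).

By independence, there are bounded compactly supported $e_l$ such that $F_l(\theta)=\int e_lf(\cdot|\theta)dq$ satisfies $F_l(z_i)=\mathbf 1\{i=l\}$. The function $\psi-\sum_l\psi(z_l)F_l$ is Lipschitz and vanishes at the $z_l$, so it is $O(\sqrt u)$. Condition (R.2) follows as in Section 5.3.

**Openness.** Let $P_m\to P_0$ in $\mathcal D$ with $P_0$ regular, and let $G_m$ be projections of $P_m$. The function $f(x|\theta)/p_G(x)$ and its first two $\theta$-derivatives are bounded by $Ce^{C|x|}$. Hence every weak limit point of $G_m$ satisfies (1) for $P_0$, and so equals $G_*$. It follows that $u_m\to u$ in $C^2$ on a neighborhood of $\Theta$.

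For large $m$, the zeros of $u_m\ge0$ lie near the $z_l$. Near an interior $z_l$, strict convexity allows at most one zero, and it is nondegenerate. Near a boundary $z_l$ the gradient does not vanish, so zeros lie on the sphere, and the same argument applies in a chart. Linear independence persists on testing against the $e_l$. So $P_m$ is regular.

**Density.** Given $P_0\in\mathcal D$, let $G'$ be finitely supported within $\operatorname{supp}G_*$. Define
$$\psi(\theta)=e^{-|\theta|^2/4}\prod_{z\in\operatorname{supp}G'}\psi_z(\theta),\qquad\psi_z(\theta)=\begin{cases}|\theta-z|^2,&|z|<R,\\ z\cdot(z-\theta),&|z|=R.\end{cases}$$
Gaussian convolution maps polynomial multiples of $e^{-|x|^2/2}$ onto polynomial multiples of $e^{-|\theta|^2/4}$. So there are $c>0$ and a function $e$ with $|e|\le1/2$ and $\int ef(\cdot|\theta)d\mu=c\psi(\theta)$. For $s\in(0,1)$ put
$$dq'=(1-s)\,dq+s(1-e)\,d\mu,\qquad dP'=p_{G'}\,dq'.$$
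The corresponding function $u'=(1-s)u+sc\psi$ is nonnegative on $\Theta$ and vanishes exactly on $\operatorname{supp}G'$. Hence $P'$ is a probability law with projection $G'$.

The zeros of $\psi$ are nondegenerate. This property survives adding $(1-s)u$, which is minimized at the same points. Independence holds because $q'\ge s\mu/2$. Thus $P'$ is regular. Finally, $P'\to P_0$ in $\mathcal D$ as $s\to0$ and $G'\to G_*$, by dominated convergence. ∎

For Remark (iv), use this construction with $s=1$, $\psi=(|\theta|^2-R^2/4)^2e^{-|\theta|^2/4}$, and $G'$ uniform on $\{|\theta|=R/2\}$.

### 5.5 Proof of Proposition 4.1

Fix $T\ge1$. We write $e^{O(T)}$ for a quantity between $e^{-CT}$ and $e^{CT}$, where $C$ depends only on $\Theta$. It is essential that $C$ does not depend on the number of points involved.

**Lemma 5.3.** *Let $z_0,\dots,z_r\in\Theta$ be distinct, and let $y_1,\dots,y_r\in[-T,T]$, with repetitions allowed. There is a signed measure $\lambda$ on the $z_i$ with*
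$$\lambda\{z_i\}=\frac{e^{O(T)}}{\prod_{l\ne i}(z_i-z_l)},\qquad M_\lambda(x)=\frac{\phi(x)}{r!}\prod_l(x-y_l),$$
*where $\phi>0$ on $\mathbb R$ and $\phi=e^{O(T)}$ on $[-T,T]$.*

*Proof.* For $z,y\in\mathbb R^r$, let $I_r(z;y)=E\exp\operatorname{tr}(\operatorname{diag}(z)W\operatorname{diag}(y)W^*)$, with $W$ Haar distributed on $U(r)$, and let $I_0=1$. The Harish-Chandra–Itzykson–Zuber formula [9] states that
$$\det(e^{z_iy_l})_{i,l\le r}=\frac{\prod_{i<l}(z_l-z_i)(y_l-y_i)}{\prod_{i<r}i!}\,I_r(z;y).$$
Expand the determinant of order $r+1$ with columns indexed by $(y,x)$ along its last column. Writing $z^{(i)}$ for $z$ without $z_i$, we get
$$\sum_i\frac{I_r(z^{(i)};y)}{\prod_{l\ne i}(z_i-z_l)}\,e^{z_ix}=\frac{\prod_l(x-y_l)}{r!}\,I_{r+1}(z;y,x).$$
By continuity this holds for repeated $y_l$ too. After dividing by $I_{r+1}(z;y,0)$, it remains to show that
$$I_{r+1}(z;y,x)=e^{O(T)}I_r(z^{(i)};y)\qquad(|x|\le T).$$
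Put $z_i$ last, by symmetry. A Haar matrix in $U(r+1)$ can be written as $W_1\operatorname{diag}(W_2,1)$, where $W_2$ is Haar in $U(r)$ and $\operatorname{rank}(W_1-I)\le2$. The matrix $W_1^*\operatorname{diag}(z)W_1-\operatorname{diag}(z)$ has rank at most $4$ and bounded norm. So removing $W_1$ changes the trace by $O(T)$. What remains is the trace defining $I_r(z^{(i)};y)$, plus $z_ix=O(T)$. ∎

The next lemma represents the square of a difference of mixtures by another such difference.

**Lemma 5.4.** *Let $\sigma=\sum_{i=0}^j\sigma_i\delta_{z_i}$ be a signed measure on $\Theta$ such that $M_\sigma$ vanishes at $j$ distinct points of $[-T,T]$. Put $\Gamma=e^{C(j+T)}$. There is a finitely supported signed measure $\Lambda$ on $\Theta$ with*
$$\Lambda\le\Gamma\sum_i\sigma_i^2\delta_{z_i},\qquad M_\Lambda\ge0\text{ on }\mathbb R,\qquad M_\sigma^2\le M_\Lambda\le\Gamma M_\sigma^2\text{ on }[-T,T].$$

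*Proof.* By Descartes' rule, $\sigma$ is a multiple of the measure $\lambda$ of Lemma 5.3. By homogeneity we may assume that $\sigma=\lambda$. Let $\omega(\theta)=\prod_i(\theta-z_i)$. Apply Lemma 5.3 again, with the $2j+1$ roots of $\omega\omega'$ as nodes and with every zero doubled, to get a measure $\tilde\lambda$.

The monic node polynomial is $\omega\omega'/(j+1)$. Its derivative is $\omega'(z_i)^2/(j+1)$ at $z_i$, and is negative at the interlacing roots of $\omega'$. Hence $\tilde\lambda\{z_i\}=(j+1)e^{O(T)}\sigma_i^2$, and $\tilde\lambda$ is negative at the other nodes. Moreover $M_{\tilde\lambda}\ge0$ on $\mathbb R$, and $M_{\tilde\lambda}=\binom{2j}{j}^{-1}e^{O(T)}M_\sigma^2$ on $[-T,T]$. Take $\Lambda=\binom{2j}{j}e^{CT}\tilde\lambda$. ∎

**Lemma 5.5.** *If $G_1$ and $G_2$ have $m$ atoms in total, then*
$$h^2(p_{G_1},p_{G_2})\le e^{C(m+T)}\Big[\tau(G_1)+\tau(G_2)+\int_{|x|>T}e^{C|x|}d(\mu+P_0)\Big].$$

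*Proof.* We use repeatedly that $ce^{-C|x|}\le p_G(x)\le Ce^{C|x|}$ for all $G$. Write $(G_1+G_2)/Z=\sum_{i=1}^ms_i\delta_{\theta_i}$ with increasing $\theta_i$, and $\nu=(G_1-G_2)/Z$. Then $M_\nu=p_{G_1}-p_{G_2}$ and $|\nu_i|\le s_i$. Put
$$\tilde u(\theta)=Z(\theta)-\int_{[-T,T]}e^{\theta x}dq\ge0,\qquad\zeta=\sum_is_i\tilde u(\theta_i).$$
By (2),
$$\zeta\le2\tau(G_1)+2\tau(G_2)+C\int_{|x|>T}e^{C|x|}dP_0. \tag{8}$$
Let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$ restricted to $[-T,T]$. Let $\rho$ be the restriction of $q+\varepsilon\,\mathrm{Leb}$ to $[-T,T]$, with $L^2$ norm $\|\cdot\|_\rho$. For $\sigma$ and $\Lambda$ as in Lemma 5.4,
$$\|M_\sigma\|_\mu^2\le\int M_\Lambda\,d\mu=\int_{[-T,T]}M_\Lambda\,dq+\int\tilde u\,d\Lambda\le\Gamma\Big(\|M_\sigma\|_\rho^2+\sum_i\sigma_i^2\tilde u(z_i)\Big). \tag{9}$$
From now on take $\Gamma=e^{C(m+T)}$. We reduce $\nu$ to measures of this special kind.

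The matrix with entries $\sqrt{s_is_l}\int e^{(\theta_i+\theta_l)x}d\rho$ is symmetric, and is strictly totally positive by the composition formula [10]. By the Gantmacher–Krein theorem [6], it has eigenvalues $\ell_0>\dots>\ell_{m-1}>0$, and the unit eigenvector $v^{(j)}$ has exactly $j$ sign changes. Put
$$\nu^{(j)}=\sum_i\sqrt{s_i}\,v_i^{(j)}\delta_{\theta_i},\qquad M_j=M_{\nu^{(j)}}.$$
The $M_j$ are orthogonal in $L^2(\rho)$, with $\|M_j\|_\rho^2=\ell_j$. The eigenvector equation reads
$$\ell_jv_i^{(j)}=\sqrt{s_i}\int e^{\theta_ix}M_j(x)\,d\rho(x).$$
So the Laplace transform of $M_j\,d\rho$ has at least $j$ zeros. By Descartes' rule, $M_j$ has $j$ distinct zeros $y_1,\dots,y_j$ in $[-T,T]$.

Consider the space of signed measures on the $\theta_i$ whose transforms vanish at $y_1,\dots,y_j$. Its nonzero elements of minimal support have $j+1$ atoms and are multiples of the measures in Lemma 5.3, so their signs alternate. Any vector of a subspace of $\mathbb R^m$ is a sum of at most $m$ vectors of minimal support whose nonzero coordinates agree with its own in sign [16]. Write $\nu^{(j)}=\sum\sigma$ in this way. Then $\sigma_i^2\le s_i$ for every summand.

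Since $\nu^{(j)}$ has only $j$ sign changes, each summand has one atom in each of its $j+1$ blocks of constant sign. The rightmost atoms of the summands thus have the same sign. By Lemma 5.3, all the $M_\sigma(x)$ have the same sign at each $x$, so $|M_\sigma|\le|M_j|$. Now (9) gives
$$\|M_j\|_\mu^2\le m^2\Gamma(\ell_j+\zeta).$$
Write $\nu=\sum_jc_j\nu^{(j)}$. Then $\sum_jc_j^2=\sum_i\nu_i^2/s_i\le C$ and $\sum_jc_j^2\ell_j=\|M_\nu\|_\rho^2$. By Cauchy–Schwarz,
$$\|M_\nu\|_\mu^2\le m^3\Gamma\big(\|M_\nu\|_\rho^2+C\zeta\big).$$
Let $\varepsilon\downarrow0$. By (2), $\int_{[-T,T]}M_\nu^2dq\le e^{CT}(\tau(G_1)+\tau(G_2))$. Finally,
$$h^2(p_{G_1},p_{G_2})\le e^{CT}\|M_\nu\|_\mu^2+C\int_{|x|>T}e^{C|x|}d\mu.$$
Together with (8), these bounds prove the lemma. ∎

**Lemma 5.6.** *There are numbers $\delta_N$, with $\delta_N\le C_Ae^{-AN}$ for every $A$, such that for each $G$ and $N\ge1$ some $G'$ with at most $N+1$ atoms satisfies $p_{G'}\ge p_G/(1+\delta_N)$ on $\mathbb R$. Consequently $h^2(p_G,p_{G'})\le\delta_N$ and $\tau(G')\le\tau(G)+\delta_N$.*

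*Proof.* If $G$ has at most $N+1$ support points, take $G'=G$. Otherwise let $S$ be the Gauss–Lobatto rule with $N+1$ nodes for the measure $G/Z$ on $[a,b]$. This is a positive measure with the same moments up to order $2N-1$. It overestimates the integral of every function whose derivative of order $2N$ is nonnegative. Hence $M_S\ge p_G$ on $\mathbb R$. Since $Z$ is entire, Taylor approximation gives $\int Z\,dS\le1+C_Ae^{-AN}$. Let $G'$ be $Z\,dS$, normalized. ∎

**Completion of the proof.** Apply Lemma 5.6 to $G$ and to $G_*$, and then Lemma 5.5 with $T=N$ and $m\le2N+2$. Bound the tail integral by Markov's inequality. For all large $A$ and all $N\ge1$, this gives
$$h^2(p_G,p_*)\le C_A\big(P_0e^{A|X|}\big)\,e^{C_0N}\big(\tau(G)+e^{-AN}\big),$$
where $C_0$ does not depend on $A$. Take $A\ge C_0/\eta$ and $N=\lceil A^{-1}\log(1/\tau(G))\rceil$. If $\tau(G)=0$, let $N\to\infty$. ∎

### 5.6 Proof of Theorem 4.1

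Take $N=\lceil\log n\rceil$, so that $\delta_N\le Cn^{-2}$, and let $G'$ approximate $G_*$ as in Lemma 5.6. If $W_1(G,G')\le n^{-3}$, then $|p_G/p_{G'}-1|\le Ce^{C|x|}n^{-3}$. With probability at least $1-B/n$, all the $|X_i|$ are at most $(2/A)\log n$. For large $A$ we then have $L_n(G)\ge c$ for all such $G$, and Lemma 5.2 gives $\int L_nd\Pi\ge e^{-C\log^2n}$.

By Lemmas 5.6 and 5.2, the model is covered by $e^{C\log^2n}$ Hellinger balls of radius $r=n^{-1/2+\eta}/3$. By Proposition 4.1, $h\ge r$ implies $\tau\ge t:=cr^{2/(1-\eta)}$. Since $nt$ grows like a positive power of $n$, Lemma 5.1(b) proves the first claim.

For the Gaussian kernel we use the moment comparison of [22]. The Hermite polynomials satisfy $\int H_kp_G\,d\mu=\int\theta^kdG$. By Cauchy–Schwarz, the $k$th moments of $G$ and $G_*$ differ by at most $(Ck)^{k/2}h(p_G,p_*)$. By Jackson's theorem, a $1$-Lipschitz function on $\Theta$ vanishing at $a$ is within $C/k$ of a polynomial of degree $k$ with coefficients bounded by $C^k$. Hence
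$$W_1(G,G_*)\le C/k+(Ck)^kh(p_G,p_*).$$
Take $k=\lfloor c\log n/\log\log n\rfloor$ with $c$ small. ∎

### 5.7 Proofs for the Laplace kernel

For a finite positive measure $S$ on $\Theta$, put $s=e^{2x}$ and
$$g_S(s):=2e^xp_S(x)=\int e^{-\theta}\min(s,e^{2\theta})\,dS(\theta).$$
The functions $g_S$ are exactly the nonnegative concave functions on $(0,\infty)$ that are proportional to $s$ on $(0,e^{2a}]$ and constant on $[e^{2b},\infty)$. The measure $S$ is recovered from $-g_S''$.

**Proof of Proposition 4.2.** This class of functions is closed under geometric means. Hence $\sqrt{p_Gp_*}=p_S$ for a positive measure $S$ on $\Theta$, of mass $\int p_S\,dx=1-h^2(p_G,p_*)$. By (1),
$$1-\tau(G)=\int p_S\,dq=\int(1-u)\,dS\le1-h^2(p_G,p_*).$$
Next, let $\psi$ be $1$-Lipschitz with $\psi(a)=0$, extended by constants outside $\Theta$. For $\delta\le1$, mollify it to $\psi_\delta$ with $|\psi-\psi_\delta|\le\delta$ and $|\psi_\delta''|\le C/\delta$. Since $\int\psi_\delta\,dG=\int(\psi_\delta-\psi_\delta'')p_G\,dx$, we get $W_1\le2\delta+Ch/\delta$. Taking $\delta=\sqrt h$ gives
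$$W_1(G,G_*)\le C\,h(p_G,p_*)^{1/2}. \tag{10}$$
This proves the second inequality. ∎

**Proof of Theorem 4.2(a).** Let $N=\lceil1/\rho_n\rceil$, so that $nN^{-4}\asymp N\log n$. We first show that each $G$ has an approximation $G'$ with at most $CN$ atoms, all in $\operatorname{supp}G$, such that
$$\|p_{G'}/p_G-1\|_\infty\le CN^{-2}. \tag{11}$$
Select the extreme points of the support, the $i/N$-quantiles, and the nearest support points on each side of every point of a grid of mesh $1/N$. Each open gap between consecutive selected points either has no mass, or has mass and length at most $1/N$. On each gap, replace $g_G$ by its chord. The error is at most a constant times the mass times the length of the gap, hence at most $CN^{-2}$. The new function is some $g_S$ with $S$ carried by the selected points. Normalizing $S$ gives (11).

By (11) and Lemma 5.2, $e^{CN\log n}$ Hellinger balls of radius $CN^{-2}$ cover the model.

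Now let $G'$ approximate $G_*$, and let $W_1(G,G')\le1/n$. We have $|\partial_\theta f|\le f$, and the ratios $f(x|\theta)/f(x|\theta')$ are bounded. So $z=p_G/p_*-1$ satisfies $|z|\le CN^{-2}$. Also $u$ is $1$-Lipschitz and vanishes on $\operatorname{supp}G'$, so $P_0z=-\int u\,dG\ge-1/n$. Therefore
$$P_0\log(1+z)\ge-CN^{-4},\qquad P_0\log^2(1+z)\le CN^{-4}.$$
Jensen's inequality over this ball, Chebyshev's inequality and Lemma 5.2 give
$$\int L_n\,d\Pi\ge e^{-CN\log n}\quad\text{with probability at least }1-C/(N\log n). \tag{12}$$
No constant here depends on $P_0$. By Proposition 4.2, Lemma 5.1(b) applies with $t=r^2$ and $r$ a large multiple of $N^{-2}$. Conclude by (10).

**Proof of (b).** The measure $G_*$ dominates a measure of some mass $4\delta>0$ with density at most some $D$. Suppose that $m$ atoms carry at least $1-\delta$ of the mass of $G$. Let $\psi$ be the distance to these atoms, truncated at $r=\delta/(mD)$. Then $\int\psi\,dG\le\delta r$ and $\int\psi\,dG_*\ge2\delta r$. So $W_1(G,G_*)\ge\delta^2/(mD)$.

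The prior probability that no such $m$ atoms exist is at most $Ce^{-cm\log m}$. For the MFM this is assumed. For the DP, minus the logarithm of the mass left after $m$ sticks is Gamma with shape $m$ and rate $\gamma$, so the probability is at most $(\gamma\log(1/\delta))^m/m!$. Take $m$ to be a large multiple of $N$, and apply (3) and (12).

**Proof of (c).** Fix a smooth $\chi\ne0$ supported in $(0,1)$ with $\int\chi=0$. Let $N=\lceil n^{1/5}\rceil$, and take about $(b-a)N$ disjoint cells $[t_j,t_j+1/N]$ in $\Theta$. For signs $\xi_j$ and small $c$, consider the mixing densities
$$\frac1{b-a}+c\sum_j\xi_j\,(N^{-2}\chi-\chi'')\big(N(\theta-t_j)\big).$$
Changing one sign changes $p_G$ by $\pm2cN^{-2}\chi(N(x-t_j))$, which costs $O(N^{-5})$ in $\chi^2$-divergence. It changes the distribution function of $G$ only on that cell, by at least $c'N^{-2}$ in $L^1$. Assouad's lemma gives a risk of at least $c''/N$. ∎

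**The normal example.** Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $s\in(0,1)$ solve $\varphi(s)=1-\Phi(s)$. Put $p_*=\varphi$ on $[-s,s]$ and $p_*(x)=\varphi(s)e^{s-|x|}$ elsewhere. This is the Laplace mixture of the probability measure
$$G_*=(2-\theta^2)\varphi(\theta)\mathbf 1_{[-s,s]}(\theta)\,d\theta+(1-s)\varphi(s)(\delta_{-s}+\delta_s).$$
The density $q=\varphi/p_*$ equals $1$ on $[-s,s]$. On $(s,\infty)$, the function $q-1$ is first positive and then negative, and $\int_s^\infty(q-1)e^{-x}dx=0$. Since $e^xf(x|\theta)$ is nondecreasing in $x$, we get $\int_s^\infty(q-1)f(x|\theta)dx\le0$ for every $\theta$. The left tail is symmetric. So (1) holds, and $G_*$ is the projection of $N(0,1)$.

## References

1. F. Ascolani. Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109, 2026.
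2. N. Bariletto, D. Le, A. Rinaldo and N. Ho. Convergence rates for latent mixing measures in infinite homoscedastic location-scale mixture models. arXiv:2605.06845, 2026.
3. D. Cai, T. Campbell and T. Broderick. Finite mixture models do not reliably learn the number of components. *ICML*, 2021.
4. D. M. Cifarelli and E. Regazzini. Distribution functions of means of a Dirichlet process. *Ann. Statist.* 18, 1990.
5. I. Csiszár and F. Matúš. Information projections revisited. *IEEE Trans. Inform. Theory* 49, 2003.
6. F. R. Gantmacher and M. G. Krein. *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems.* AMS Chelsea, 2002.
7. F. Gao and A. van der Vaart. Posterior contraction rates for deconvolution of Dirichlet-Laplace mixtures. *Electron. J. Stat.* 10, 2016.
8. A. Guha, N. Ho and X. Nguyen. On posterior contraction of parameters and interpretability in Bayesian mixture modeling. arXiv:1901.05078, 2019.
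9. Harish-Chandra. Differential operators on a semisimple Lie algebra. *Amer. J. Math.* 79, 1957. C. Itzykson and J.-B. Zuber. The planar approximation II. *J. Math. Phys.* 21, 1980.
10. S. Karlin. *Total Positivity.* Stanford University Press, 1968.
11. B. Kleijn and A. van der Vaart. Misspecification in infinite-dimensional Bayesian statistics. *Ann. Statist.* 34, 2006.
12. B. G. Lindsay. The geometry of mixture likelihoods, I and II. *Ann. Statist.* 11, 1983. B. G. Lindsay and K. Roeder. Uniqueness of estimation and identifiability in mixture models. *Canad. J. Statist.* 21, 1993.
13. X. Nguyen. Convergence of latent mixing measures in finite and infinite mixture models. *Ann. Statist.* 41, 2013.
14. V. Patilea. Convex models, MLE and misspecification. *Ann. Statist.* 29, 2001. (Background on excess risk in convex models.)
15. Y. Polyanskiy and M. Sellke. Nonparametric MLE for Gaussian location mixtures: certified computation and generic behavior. arXiv:2503.20193, 2025.
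16. R. T. Rockafellar. The elementary vectors of a subspace of $R^N$. In *Combinatorial Mathematics and its Applications*, 1969.
17. K. Rose. A mapping approach to rate-distortion computation and analysis. *IEEE Trans. Inform. Theory* 40, 1994.
18. J. Rousseau and K. Mengersen. Asymptotic behaviour of the posterior distribution in overfitted mixture models. *J. R. Stat. Soc. B* 73, 2011.
19. J. Rousseau and C. Scricciolo. Wasserstein convergence in Bayesian and frequentist deconvolution models. *Ann. Statist.* 52, 2024.
20. J. Soloff, A. Guntuboyina and B. Sen. Multivariate, heteroscedastic empirical Bayes via nonparametric maximum likelihood. *J. R. Stat. Soc. B* 87, 2025.
21. S. Walker. New approaches to Bayesian consistency. *Ann. Statist.* 32, 2004.
22. Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48, 2020.
23. Y. Zhang and S. Volgushev. Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures. arXiv:2604.12087, 2026.
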